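# A short proof of the Lovejoy–Osburn formulas for double twist knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovejoy and Osburn expressed the colored Jones polynomials of the double twist knots $K_{(-m,-p)}$ and $K_{(-m,p)}$ as sums over $2mp-1$ and $2mp$ indices, by specializing Takata's formula for two-bridge knots. We give a short proof that does not use Takata's formula. The differences of the indices are written back and forth along the rows of a $2p\times m$ table. The $q$-Vandermonde identity then factors the sum into a sum over row totals times a sum over column totals, and the result is the cyclotomic expansion of the knot. We also include a short proof of that expansion, so no formula for any knot is assumed.

## 1. Introduction

### Notation

We write
$$
(a)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad {n\brack k}=\frac{(q)_n}{(q)_k(q)_{n-k}}.
$$
A bar denotes the substitution $q\mapsto q^{-1}$. For example,
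$$
\overline{{n\brack k}}=q^{k^2-nk}{n\brack k}. \tag{1}
$$

The double twist knot $K_{(m,p)}$ has two twist regions, with $m$ and $p$ right-handed full twists; negative numbers mean left-handed twists. To draw it, take four vertical strands. Join them at the bottom by cups $(12),(34)$ and at the top by caps $(23),(14)$. Put $p$ full twists on strands $2,3$ and, above these, $m$ full twists on strands $1,2$.

The colored Jones polynomial $J_N$ is normalized as in [LO]. It equals $1$ for the unknot, and $J_2(K_{(1,1)})=q+q^3-q^4$.

Fix positive integers $m,p,N$ and put $L=2mp$. All congruences are modulo $2m$. Define
$$
\beta_i=\begin{cases}1& i\equiv 1,\dots,m-1,\\ -1& i\equiv m+1,\dots,2m-1,\\ 0& m\mid i,\end{cases}
\qquad
\gamma_i=\begin{cases}\beta_i& m\nmid i,\\ -1& m\mid i,\end{cases}
$$
and, for $m\nmid i$,
$$
\epsilon_{ij}=\begin{cases}1& j\equiv -i,\ -i-1,\\ -1& j\equiv i,\ i-1,\\ 0&\text{otherwise,}\end{cases}
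\qquad
\Delta_{ij}=\begin{cases}1& j\equiv -i,\ -i+1,\\ -1& j\equiv i,\ i+1,\\ 0&\text{otherwise.}\end{cases}
$$
For a chain of integers $0=n_0\le n_1\le n_2\le\cdots$, put
$$
E=\sum_{\substack{1\le i<j\le L-1\\ m\nmid i}}\epsilon_{ij}n_in_j,\qquad
D=\sum_{\substack{1\le i<j\le L\\ m\nmid i}}\Delta_{ij}n_in_j,
$$
$$
W_\pm=\prod_{r=1}^{2p-1}(-1)^{n_{mr}}\,q^{\pm(-1)^{r+1}Nn_{mr}+\binom{n_{mr}+1}{2}} .
$$

### The theorem

**Theorem 1** (Lovejoy–Osburn [LO, Theorems 1.1 and 1.2]). *For all positive integers $m,p,N$,*
$$
\begin{aligned}
J_N(K_{(-m,-p)})=q^{1-N}\sum_{N-1\ge n_{L-1}\ge\dots\ge n_1\ge0}&(q^{1-N})_{n_{L-1}}(-1)^{n_{L-1}}q^{-\binom{n_{L-1}+1}{2}}\\
&\times W_-\,q^{E}\prod_{i=1}^{L-2}q^{\gamma_in_i-n_in_{i+1}}{n_{i+1}\brack n_i}
\end{aligned}\tag{A}
$$
*and*
$$
J_N(K_{(-m,p)})=\sum_{N-1\ge n_{L}\ge\dots\ge n_1\ge0}(q^{1-N})_{n_{L}}(-1)^{n_{L}}q^{-\binom{n_{L}+1}{2}}\;W_+\,q^{D}\prod_{i=1}^{L-1}q^{\beta_in_i}{n_{i+1}\brack n_i}.\tag{B}
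$$

### Previous work

The case $m=1$ is due to Takata [T]. The only proof of the general case that I know is the one in [LO], whose method is reused in [LO2]. It starts from the main theorem of [T], a formula for all two-bridge knots whose exponent is built from a permutation and a sign sequence. It specializes these data through four lemmas whose proofs are omitted. It then rearranges triple and quadruple sums over several pages, separately for (A) and (B). Other formulas for two-bridge knots exist, for example [Y, SW, Hi], but I know of no derivation of Theorem 1 from them.

The same knots have a much simpler, classical formula. Put
$$
C_m(n)=\sum_{n=s_m\ge\dots\ge s_1\ge0}\ \prod_{j=1}^{m-1}q^{s_j^2+s_j}{s_{j+1}\brack s_j}.
$$
By (1), with $u_k=s_{m-k}$,
$$
\overline{C_m(n)}=\sum_{n=u_0\ge\dots\ge u_{m-1}\ge0}\ \prod_{k=1}^{m-1}q^{-u_k-u_{k-1}u_k}{u_{k-1}\brack u_k}. \tag{2}
$$

**Proposition 2** (cyclotomic expansion; Habiro [H], Masbaum [M], Lauridsen [La]).
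$$
J_N(K_{(-m,-p)})=\sum_{n=0}^{N-1}q^{-n}\,\overline{(q^{1-N})_n\,(q^{1+N})_n\,C_m(n)\,C_p(n)}, \tag{3}
$$
$$
J_N(K_{(-m,p)})=\sum_{n=0}^{N-1}(-1)^nq^{-\binom{n+1}2}(q^{1-N})_n\,(q^{1+N})_n\,\overline{C_m(n)}\,C_p(n). \tag{4}
$$

In [LO], (A) and (B) are presented as formulas different from (3) and (4). They are related there only through the knot invariant that both compute.

### What is new

We show that the sums in Theorem 1 factor. Define the following sums over chains $0\le n_1\le\dots\le n_L$ with $n_L=n$ fixed:
$$
S_m^+(n)=\sum W_+\,q^{D}\prod_{i=1}^{L-1}q^{\beta_in_i}{n_{i+1}\brack n_i},\qquad
S_m^-(n)=\sum W_-\,q^{E}\prod_{i=1}^{L-1}q^{\gamma_in_i-n_in_{i+1}}{n_{i+1}\brack n_i}.
$$
The chain in $S_m^-$ is one step longer than the chain in (A). This extra index lets us treat both formulas together.

**Theorem 3.** *For every $n\ge0$,*
$$
S_m^+(n)=(q^{1+N})_n\,\overline{C_m(n)}\,C_p(n),\qquad
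S_m^-(n)=\overline{(q^{1+N})_n\,C_m(n)\,C_p(n)}.
$$

Thus (B) is (4) term by term, and (A) is (3) with one index summed out. To my knowledge, Theorem 3 for general $m$ and the resulting proof of Theorem 1 are new.

Sections 2–4 deduce Theorem 1 from Proposition 2. Section 5 proves Proposition 2 from the basic properties of the invariant, to show that no difficulty has been moved there. No result of [T] or [LO] is used.

## 2. Classical identities

We use the $q$-binomial theorem [An, Theorem 3.3] and the $q$-Chu–Vandermonde sum [GR, (II.6)]:
$$
\sum_{t=0}^n(-a)^tq^{\binom t2}{n\brack t}=(a)_n, \tag{5}
$$
$$
\sum_{j=0}^M\frac{(q^{-M})_j(a)_j}{(q)_j(c)_j}\,q^j=\frac{(c/a)_M}{(c)_M}\,a^M. \tag{6}
$$
Setting $c=0$ in (6) and inverting both $q$ and $a$ gives
$$
\sum_{j=0}^M{M\brack j}a^{M-j}(a)_j=1. \tag{7}
$$

For a list or table $d$ of nonnegative integers with total $n$, let ${n\brack d}=(q)_n/\prod_\alpha(q)_{d_\alpha}$ be the $q$-multinomial coefficient. A product of $q$-binomials along a chain is the $q$-multinomial of its differences:
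$$
\prod_{i=1}^{L-1}{n_{i+1}\brack n_i}={n_L\brack n_1-n_0,\ \dots,\ n_L-n_{L-1}}.
$$
For a table $d=(d_{rk})$ and any total order $\prec$ on its rows, put
$$
I_\prec(d)=\sum_{r\prec s}\ \sum_{k<l}d_{rk}\,d_{sl}.
$$

**Lemma 4** ($q$-Vandermonde for tables). *Let $\rho$ and $\kappa$ be lists of nonnegative integers, each with total $n$. Summing over all nonnegative integer tables $d$ with row totals $\rho$ and column totals $\kappa$, we have*
$$
\sum_d q^{I_\prec(d)}{n\brack d}={n\brack \rho}{n\brack \kappa}.
$$

*Proof.* By MacMahon's theorem [An, Theorem 3.6], ${n\brack\kappa}$ is the sum of $q^{\#\{i<j\,:\,w_i<w_j\}}$ over all words $w$ with $\kappa_k$ copies of each letter $k$. Cut $w$ into consecutive blocks of lengths $\rho_r$, taken in the order $\prec$. Let $d_{rk}$ count the letters $k$ in block $r$.

Pairs of positions in different blocks contribute $q^{I_\prec(d)}$. Summing over the arrangements of block $r$ contributes ${\rho_r\brack d_{r1},d_{r2},\dots}$. Multiplying the resulting identity by ${n\brack\rho}$ gives the claim. ∎

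This lemma is well known. It is used in [KRSS, Lemma 4.6] and [SW] to expand knot invariants into sums with many indices. We use it in the opposite direction.

## 3. Proof of Theorem 3

### 3.1. The case $m=1$

This step is essentially the identity [KRSS, Lemma 4.5]. Here $D=E=0$, $\beta_i=0$ and $\gamma_i=-1$. Put the differences into a $p\times2$ table:
$$
d_{j1}=n_{2j-1}-n_{2j-2},\qquad d_{j2}=n_{2j}-n_{2j-1}.
$$
The row totals are the differences of the chain $s_j=n_{2j}$. The first column total is $t=\sum_{r=1}^{2p-1}(-1)^{r+1}n_r$.

We have $\binom{x+y+1}2=\binom{x+1}2+\binom{y+1}2+xy$. Applying this to $n_{2j-1}=s_{j-1}+d_{j1}$, where $s_{j-1}=\sum_{i<j}(d_{i1}+d_{i2})$, gives
$$
\sum_{r=1}^{2p-1}\binom{n_r+1}2=\sum_{j=1}^{p-1}(s_j^2+s_j)+\binom{t+1}2+\sum_{j>i}d_{j1}d_{i2}.
$$
The last term is $I_>(d)$. So Lemma 4 and (5) give
$$
S_1^+(n)=C_p(n)\sum_{t=0}^n(-1)^tq^{Nt+\binom{t+1}2}{n\brack t}=(q^{1+N})_n\,C_p(n).
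$$
By (1), each term of $S_1^-(n)$ is the bar of the corresponding term of $S_1^+(n)$. This proves Theorem 3 for $m=1$.

It remains to prove
$$
S_m^\pm(n)=\overline{C_m(n)}\;S_1^\pm(n). \tag{8}
$$

### 3.2. The table

Write the differences $\delta_i=n_i-n_{i-1}$ into a $2p\times m$ table, alternately from left to right and from right to left:
$$
d=\begin{pmatrix}\delta_1&\delta_2&\cdots&\delta_m\\ \delta_{2m}&\delta_{2m-1}&\cdots&\delta_{m+1}\\ \delta_{2m+1}&\delta_{2m+2}&\cdots&\delta_{3m}\\ \vdots&\vdots&&\vdots\end{pmatrix}.
$$
This is a bijection between chains with $n_L=n$ and nonnegative integer tables with total $n$.

For $1\le r\le 2p$ and $0\le k\le m$, put
$$
\iota(r,k)=\begin{cases}(r-1)m+k& r\text{ odd},\\ rm-k& r\text{ even},\end{cases}\qquad
z_{rk}=(-1)^r\,n_{\iota(r,k)},\qquad u_k=\sum_{r=1}^{2p} z_{rk}.
$$
Then $d_{rk}=z_{r,k-1}-z_{rk}$. Row $r$ of $d$ has total $n_{mr}-n_{m(r-1)}$, and column $k$ has total $u_{k-1}-u_k$.

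Let $z_k$ be the vector $(z_{rk})_r$. The two extreme vectors are
$$
z_0=(0,\ n_{2m},-n_{2m},\ n_{4m},-n_{4m},\ \dots,\ n_L),\qquad z_m=(-n_m,n_m,\ -n_{3m},n_{3m},\ \dots).
$$
Hence $u_0=n$, $u_m=0$, and
$$
\sum_{r\le s}z_{r0}=0\quad(s\text{ odd}),\qquad \sum_{r\le s}z_{rm}=0\quad(s\text{ even}). \tag{9}
$$

Order the rows by
$$
2p-1\prec\dots\prec3\prec1\prec2\prec4\prec\dots\prec2p,
$$
and let $\succ$ be the reverse order. For $r<s$, we have $r\prec s$ exactly when $s$ is even.

The key observation is that the exponents in $S^+_m$ and $S^-_m$ are $I_\prec(d)$ and $I_\succ(d)$, up to functions of the row and column totals.

**Lemma 5.** *Let $U=\sum_{k=1}^{m-1}(u_k+u_{k-1}u_k)$. Then*
$$
D+\sum_{i=1}^{L-1}\beta_in_i=I_\prec(d)-U, \tag{10}
$$
$$
E+\sum_{i=1}^{L-1}(\gamma_in_i-n_in_{i+1})=I_\succ(d)-U-\sum_{r=1}^{2p-1}\bigl(n_{mr}+n_{mr}n_{m(r+1)}\bigr). \tag{11}
$$

*Proof.* **Linear terms.** Each $i\in[1,L]$ with $m\nmid i$ equals $\iota(r,k)$ for a unique pair with $1\le k\le m-1$. Then $i\equiv\beta_ik$ and $\beta_in_i=-z_{rk}$. So $\sum_i\beta_in_i=-\sum_{k=1}^{m-1}u_k$. With the definition of $\gamma_i$, this matches the linear terms of (10) and (11).

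**$D$ and $E$ in terms of $z$.** Keep $i=\iota(r,k)$. Replacing $i$ by $-i$ changes the signs of $\Delta_{ij}$ and $\epsilon_{ij}$. So their nonzero values are given by
$$
\beta_i\Delta_{ij}=\begin{cases}1&j\equiv-k,\ -(k-1),\\-1&j\equiv k,\ k+1,\end{cases}\qquad
\beta_i\epsilon_{ij}=\begin{cases}1&j\equiv-k,\ -(k+1),\\-1&j\equiv k,\ k-1.\end{cases}
$$
Take $1\le j\le L$ for $\Delta$, and $0\le j\le L-1$ for $\epsilon$. A class $j\equiv-l$ in the upper line consists of the indices $\iota(s,l)$ with $s$ even. A class $j\equiv l$ in the lower line consists of the indices $\iota(s,l)$ with $s$ odd. In both cases, $n_j$ with the displayed sign is $z_{sl}$.

Such an index $j$ is greater than $i$ if $s>r$, and less than $i$ if $s<r$. For $s=r$, the indices that occur are $i,i+1$ for $\Delta$, and $i,i-1$ for $\epsilon$. Therefore
$$
\begin{aligned}
-D&=\sum_{k=1}^{m-1}\Bigl(\sum_{r<s}z_{rk}z_{sk}+\sum_{\substack{r\le s\\ s\text{ even}}}z_{rk}z_{s,k-1}+\sum_{\substack{r\le s\\ s\text{ odd}}}z_{rk}z_{s,k+1}\Bigr),\\
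-E&=\sum_{k=1}^{m-1}\Bigl(\sum_{r<s}z_{rk}z_{sk}+\sum_{\substack{r< s\\ s\text{ even}}}z_{rk}z_{s,k+1}+\sum_{\substack{r< s\\ s\text{ odd}}}z_{rk}z_{s,k-1}\Bigr).
\end{aligned}\tag{12}
$$

**Quadratic terms.** Introduce the bilinear forms
$$
\begin{aligned}
B(x,y)&=\sum_{r\prec s}x_ry_s=\sum_{\substack{r<s\\ s\text{ even}}}x_ry_s+\sum_{\substack{r<s\\ s\text{ odd}}}y_rx_s,\\
B'(x,y)&=\sum_{r\succeq s}x_ry_s=\sum_{\substack{r\le s\\ s\text{ odd}}}x_ry_s+\sum_{\substack{r\le s\\ s\text{ even}}}y_rx_s.
\end{aligned}
$$
By (9), on the right of each line the first sum vanishes when $x=z_0$, and the second vanishes when $y=z_m$. In particular, $B(z_0,z_m)=0$.

Put $G=\sum_{k=1}^{m-1}B(z_k,z_k)$. Adding two of these vanishing sums to each line of (12) gives
$$
-D=G+\sum_{k=1}^mB'(z_{k-1},z_k),\qquad -E=G+\sum_{k=1}^mB(z_{k-1},z_k). \tag{13}
$$
On the other hand, column $k$ of $d$ is $z_{k-1}-z_k$, and the later columns add up to $z_k-z_m$. Hence
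$$
\begin{aligned}
I_\prec(d)&=\sum_{k=1}^mB(z_{k-1}-z_k,\,z_k-z_m)=\sum_{k=1}^mB(z_{k-1},z_k)-G-B(z_0,z_m),\\
I_\succ(d)&=\sum_{k=1}^mB(z_k-z_m,\,z_{k-1}-z_k)=\sum_{k=1}^mB(z_k,z_{k-1})-G-B(z_m,z_0).
\end{aligned}\tag{14}
$$
By definition,
$$
B(z_k,z_l)+B'(z_k,z_l)=u_ku_l,\qquad B(z_k,z_l)+B(z_l,z_k)=u_ku_l-z_k\cdot z_l,
$$
where the dot is the usual scalar product. In particular, $B(z_m,z_0)=-z_0\cdot z_m$. Adding (13) to (14) now gives
$$
I_\prec(d)-D=\sum_{k=1}^{m-1}u_{k-1}u_k,\qquad
I_\succ(d)-E=\sum_{k=1}^{m-1}u_{k-1}u_k-\sum_{k=1}^m z_{k-1}\cdot z_k+z_0\cdot z_m.
$$
Finally,
$$
\sum_{k=1}^m z_{k-1}\cdot z_k=\sum_{i=1}^{L-1}n_in_{i+1},\qquad z_0\cdot z_m=\sum_{r=1}^{2p-1}n_{mr}n_{m(r+1)}.
$$
This matches the quadratic terms of (10) and (11). ∎

### 3.3. Proof of (8)

Substitute (10) and (11) into $S_m^\pm(n)$. Fix the row and column totals of $d$; equivalently, fix all $n_{mr}$ and all $u_k$. This fixes $W_\pm$, $U$ and the last sum in (11). What remains is the sum in Lemma 4, for the order $\prec$ or $\succ$. In either case it equals
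$$
\prod_{r=1}^{2p-1}{n_{m(r+1)}\brack n_{mr}}\ \prod_{k=1}^{m-1}{u_{k-1}\brack u_k}.
$$
The two sets of variables now separate. The sum over the $u_k$ is $\overline{C_m(n)}$ by (2), and the sum over the $n_{mr}$ is $S_1^\pm(n)$ by definition. This proves (8), and with it Theorem 3. ∎

## 4. Proof of Theorem 1

The right side of (B) is
$$
\sum_{n=0}^{N-1}(q^{1-N})_n(-1)^nq^{-\binom{n+1}2}S_m^+(n).
$$
By Theorem 3 this is the right side of (4). This proves (B).

For (A), note that
$$
\overline{(q^{1-N})_n}=\frac{(q)_{N-1}}{(q)_{N-1-n}}=(-1)^nq^{Nn-\binom{n+1}2}(q^{1-N})_n. \tag{15}
$$
So (3) and Theorem 3 give
$$
J_N(K_{(-m,-p)})=\sum_{n=0}^{N-1}q^{-n}\frac{(q)_{N-1}}{(q)_{N-1-n}}\,S_m^-(n).
$$
Fix $n_1,\dots,n_{L-1}$, write $k=n_{L-1}$, and sum over $n=n_L$. In the summand of $S_m^-$, only the factor $i=L-1$ involves $n$. That factor is $q^{-k-kn}{n\brack k}$, because $\gamma_{L-1}=-1$.

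Put $a=q^{k+1}$, $M=N-1-k$ and $j=n-k$, so that ${n\brack k}=(a)_j/(q)_j$. By (7) and (15),
$$
\begin{aligned}
\sum_{n=k}^{N-1}q^{-n-k-kn}\frac{(q)_{N-1}}{(q)_{N-1-n}}{n\brack k}
&=q\,a^{-N}\frac{(q)_{N-1}}{(q)_M}\sum_{j=0}^M{M\brack j}a^{M-j}(a)_j\\
&=q^{1-N}(q^{1-N})_k(-1)^kq^{-\binom{k+1}2}.
\end{aligned}
$$
These are the factors on the first line of (A). The other factors of $S_m^-$ form the second line. This proves (A). ∎

**Remark.** We have shown, without knot theory, that the right sides of (A) and (B) equal those of (3) and (4). Setting $q$ equal to a primitive $N$th root of unity therefore gives a purely $q$-series proof of the dualities [LO, Corollaries 1.3 and 1.4] for all $m,p$. For $m=p=1$, the first of these is the identity of [BOPR], which has other $q$-series proofs in [Lo, DL].

## 5. Proof of Proposition 2

The functions $e_n$ below and their orthogonality come from Habiro [H]; see also Masbaum [M]. Step 3 is an instance of the Bailey chain.

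Let $V_h$ be the $h$-dimensional irreducible $U_q(\mathfrak{sl}_2)$-module. Its quantum dimension is
$$
[h]=\frac{q^{h/2}-q^{-h/2}}{q^{1/2}-q^{-1/2}}.
$$
By definition, $[N]\,J_N(K)$ is the Reshetikhin–Turaev invariant of the $0$-framed knot $K$ colored by $V_N$. We use three standard facts [RT, KM].

* **(F1)** We have $V_h^*\cong V_h$ and the Clebsch–Gordan rule. In particular, $V_N\otimes V_N^*\cong\bigoplus_{k=0}^{N-1}V_{2k+1}$, and $V_2^{\otimes 2j}$ contains only modules $V_{2k+1}$ with $k\le j$.
* **(F2)** A right-handed full twist of a bundle of strands, twisted as one ribbon, acts on a summand $V_{2k+1}$ by $\theta(k)=q^{k^2+k}$.
* **(F3)** A $0$-framed loop colored $V_2$ around a bundle of strands acts on a summand $V_{2k+1}$ by $\lambda(k)=q^{k+1/2}+q^{-k-1/2}$.

In the four-strand diagram of Section 1, replace the upper and lower twist regions by boxes that act on $V_{2k+1}$ by scalars $f(k)$ and $g(k)$ respectively. Let $\langle f,g\rangle$ be the resulting invariant divided by $[N]$. It is bilinear, and it depends only on the values of $f$ and $g$ at $0\le k<N$.

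The two strands in each box are oppositely oriented, so twisting them as one ribbon preserves the zero framing. Hence, for either choice of sign,
$$
J_N(K_{(-m,\pm p)})=\langle\theta^{-m},\theta^{\pm p}\rangle. \tag{16}
$$

For $n,k\ge0$ put
$$
e_n(k)=\frac{q^n\,(q^{-k})_n\,(q^{k+1})_n}{(q)_n}=\frac{q^n}{(q)_n}\prod_{j=0}^{n-1}q^{j+1/2}\bigl(\lambda(j)-\lambda(k)\bigr).
$$
Thus $e_n$ is a polynomial of degree $n$ in $\lambda$, and $e_n(k)=0$ for $k<n$. In particular, the sums over $n$ below are finite for each $k$.

**Step 1: $\langle e_n,e_j\rangle=0$ for $n\ne j$.**

Let $j<n$. By (F3), the diagram for $\langle e_n,\lambda^j\rangle$ has $j$ loops around strands $2,3$. Above them it has a linear combination of parallel loops around strands $1,2$.

The upper loops bound a disc that hangs like a bag around the cup $(12)$. This disc misses the knot and meets each lower loop twice. So the upper loops encircle just $2j$ strands, all colored $V_2$. By (F1) and (F3), $e_n$ acts on these strands as zero. Hence $\langle e_n,\lambda^j\rangle=0$ for all $j<n$, and so $\langle e_n,e_j\rangle=0$.

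For $j>n$, exchange the roles of the two boxes and use the cap $(23)$.

**Step 2: $\langle e_n,e_n\rangle=q^n(q^{1-N})_n(q^{1+N})_n$.**

Let $\chi(0)=1$ and $\chi(k)=0$ for $k>0$. Taking $(M,a,c)=(k,q^{k+1},q^2)$ in (6) gives $\chi=\sum_n e_n/(q^2)_n$.

A box labelled $\chi$ is the projection onto the trivial summand, that is, $[N]^{-1}$ times a cap followed by a cup. Placing this cap and cup in the upper box turns the diagram into the quantum trace of the lower box. By Step 1,
$$
\langle e_n,e_n\rangle=(q^2)_n\langle\chi,e_n\rangle=\frac1{[N]^2}\sum_{k=0}^{N-1}(q^2)_n\,[2k+1]\,e_n(k).
$$
This sum telescopes. Put
$$
T(k)=[k]^2q^n(q^{1-k})_n(q^{1+k})_n=-\frac{q^{n+1}(q^{-k})_{n+1}(q^k)_{n+1}}{(1-q)^2}.
$$
The $k$th summand equals $T(k+1)-T(k)$, because
$$
(1-q^{-k-1})(1-q^{n+k+1})-(1-q^{n-k})(1-q^k)=(q^k-q^{-k-1})(1-q^{n+1}).
$$
Since $T(0)=0$, we get $\langle e_n,e_n\rangle=T(N)/[N]^2$, as claimed.

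**Step 3: $\theta^m=\sum_nC_m(n)\,e_n$ for $m\ge1$.**

We claim that
$$
\theta\,e_s=q^{s^2+s}\sum_{n\ge s}{n\brack s}e_n. \tag{17}
$$
Both sides vanish at $k<s$. For $k\ge s$, identity (6) with $c=0$ gives
$$
\sum_{n\ge s}{n\brack s}e_n(k)=e_s(k)\sum_{j=0}^{k-s}\frac{(q^{s-k})_j(q^{k+s+1})_j}{(q)_j}\,q^j=q^{(k+s+1)(k-s)}e_s(k),
$$
which is (17). Applying (17) $m$ times, starting from $e_0=1$, proves Step 3.

**Conclusion.** From the definition, $\overline{e_n}=(-1)^nq^{-n-\binom{n+1}2}e_n$. Taking the bar of Step 3 therefore gives
$$
\theta^{-m}=\sum_n(-1)^nq^{-n-\binom{n+1}2}\,\overline{C_m(n)}\,e_n.
$$
Substitute the expansions of $\theta^{-m}$ and $\theta^{\pm p}$ into (16), and use Steps 1 and 2. The plus sign gives (4). The minus sign gives (3), because
$$
\overline{(q^{1-N})_n(q^{1+N})_n}=q^{-n^2-n}(q^{1-N})_n(q^{1+N})_n. \qquad ∎
$$

## References

[An] G. E. Andrews, *The Theory of Partitions*, Addison-Wesley, 1976.

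[BOPR] J. Bryson, K. Ono, S. Pitman and R. C. Rhoades, Unimodal sequences and quantum and mock modular forms, *Proc. Natl. Acad. Sci. USA* 109 (2012), 16063–16067.

[DL] J. Dousse and J. Lovejoy, Bailey pairs and quantum $q$-series identities. I. The classical identities, arXiv:2509.21230.

[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[H] K. Habiro, A unified Witten–Reshetikhin–Turaev invariant for integral homology spheres, *Invent. Math.* 171 (2008), 1–81.

[Hi] J. A. Higgins, A geometric approach to the links-quivers correspondence II: rational links, arXiv:2603.01312.

[KM] R. Kirby and P. Melvin, The 3-manifold invariants of Witten and Reshetikhin–Turaev for $sl(2,\mathbb C)$, *Invent. Math.* 105 (1991), 473–545.

[KRSS] P. Kucharski, M. Reineke, M. Stošić and P. Sułkowski, Knots-quivers correspondence, *Adv. Theor. Math. Phys.* 23 (2019), 1849–1902.

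[La] M. R. Lauridsen, *Aspects of quantum mathematics, Hitchin connections and AJ conjectures*, Ph.D. thesis, Aarhus University, 2010.

[Lo] J. Lovejoy, Quantum $q$-series identities, *Hardy–Ramanujan J.* 44 (2021), 61–73.

[LO] J. Lovejoy and R. Osburn, The colored Jones polynomial and Kontsevich–Zagier series for double twist knots, arXiv:1710.04865.

[LO2] J. Lovejoy and R. Osburn, The colored Jones polynomial and Kontsevich–Zagier series for double twist knots, II, *New York J. Math.* 25 (2019), 1312–1349.

[M] G. Masbaum, Skein-theoretical derivation of some formulas of Habiro, *Algebr. Geom. Topol.* 3 (2003), 537–556.

[RT] N. Reshetikhin and V. Turaev, Ribbon graphs and their invariants derived from quantum groups, *Comm. Math. Phys.* 127 (1990), 1–26.

[SW] M. Stošić and P. Wedrich, Rational links and DT invariants of quivers, arXiv:1711.03333.

[T] T. Takata, A formula for the colored Jones polynomial of 2-bridge knots, *Kyungpook Math. J.* 48 (2008), 255–280.

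[Y] W. Yuasa, The $\mathfrak{sl}_3$ colored Jones polynomials for 2-bridge links, arXiv:1609.07289.
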